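\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\title{A finite construction of the model structure\\ on algebras for a 2-monad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathscr A}
\newcommand{\I}{\mathscr I}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\two}{\mathbf 2}
\newcommand{\talgs}{T\textnormal{-Alg}_s}
\renewcommand{\phi}{\varphi}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pgph}{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem}\ \ }
\renewcommand{\theequation}{\fnsymbol{equation}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Lack's theorem that the strict algebras
for a 2-monad with rank on a locally presentable 2-category form a model
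$\Cat$-category. One coproduct, one co-isoinserter and one coequifier take the
place of the transfinite construction. The proof applies to any 2-monad on a
finitely complete 2-category whose algebras have finite colimits, and for the
identity 2-monad it yields Lack's trivial model structure.
\end{abstract}

\section{Introduction}

\pgph
A strict morphism between categories with structure may be an equivalence of
categories and yet have no strict inverse, even up to isomorphism. Model
categories are designed for this kind of situation, and Lack \cite{Lack}
brought them to bear on it in two stages. He first equipped each finitely
complete and cocomplete 2-category $\K$ with a \emph{trivial} model structure,
built from its equivalences and isofibrations \cite[Theorem~3.3]{Lack}. Then,
for $\K$ locally presentable and $T$ a 2-monad with rank, he lifted this to the
2-category $\talgs$ of strict algebras and strict morphisms
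\cite[Theorem~4.5]{Lack}. His model structures on weights and on finitary
2-monads are instances of the second result. We shall obtain both results at
once, as special cases of the following.

\begin{theorem}\label{thm:main}
Let $T$ be a 2-monad on a 2-category $\K$ with finite limits, and suppose that
$\talgs$ has finite colimits. Then $\talgs$ is a model $\Cat$-category in which
a morphism is a weak equivalence when it is an equivalence in $\K$, and a
fibration when it is an isofibration in $\K$. Both factorizations are
functorial, and all objects are fibrant.
\end{theorem}

Finite colimits are part of the definition of a model $\Cat$-category, so the
hypothesis on $\talgs$ is necessary as well as sufficient.

\pgph
The difficulty lies in factorizing a strict morphism $f:A\to B$ as a
cofibration followed by a trivial fibration. A trivial fibration is a strict
morphism which, in $\K$, is fully faithful and has a section. To get a section
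we replace $A$ by $X=A+FB$, where $FB$ is the free algebra on the object $B$.
The section determines an idempotent $e$ on the underlying object of $X$. We
then adjoin an isomorphism between $e$ and the identity, subject to one
equation. One might expect to have to repeat this step, since $T$ is not
assumed to preserve the colimits involved. The point of
Section~\ref{sect:factorization} is that once is enough. The remaining axioms,
including the enriched one, follow formally in Section~\ref{sect:model}.

\pgph
Lack also secures a section first, but goes on to iterate transfinitely, using
the rank of $T$ and the presentability of $B$ to stop
\cite[4.3--4.4]{Lack}. His argument presupposes the trivial model structure,
whose lifting and enrichment axioms are checked by separate calculations with
2-cells. Later work supplies the factorization by general machinery. Bourke and
Garner \cite{BG1,BG2} obtain it by lifting an algebraic weak factorization
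system. One can also apply the lifting theorem for accessible model structures
\cite{HKRS,GKR}, which rests on limit theorems for accessible categories and an
adjoint functor theorem; one must then still provide the model structure on
$\K$, its accessibility, the acyclicity condition and the enrichment. The proof
of Theorem~\ref{thm:main} uses no iteration, no accessibility, no pseudomorphism
classifier, and no model structure on $\K$.

\pgph
Several of the ingredients are borrowed. The use of a pseudolimit in
\ref{pgph:L} and \ref{pgph:finish} adapts the argument by which Blackwell,
Kelly and Power show that an algebra is equivalent to its pseudomorphism
classifier \cite[Theorem~4.2]{BKP}. Adjoining a section by means of a coproduct
is standard; see \cite{BG2}. Factorizations of strict morphisms through fully
faithful ones are studied in \cite{BG-pie}, under a preservation hypothesis on
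$T$ which we do not make. The factorization in \ref{pgph:path} is Lack's,
\ref{pgph:lifting} is a form of Quillen's path object argument \cite{Quillen},
and \ref{pgph:enrichment} uses the usual transposition of lifting problems
\cite[Section~4.2]{Hovey}.

\pgph
The statement of \cite[Theorem~4.5]{Lack} includes the words ``cofibrantly
generated''. This is a slip: the introduction to that paper disclaims cofibrant
generation, and its Section~3 ends with a counterexample in which $T$ is the
identity. In Section~\ref{sect:generation} we verify that the clause is false in
general, and prove that it holds for every $T$ with rank whenever it holds for
the identity. Everything else in the two theorems is proved as stated.

\section{Equivalences and isofibrations in a 2-category}

\pgph
Limits and colimits are meant in the strict $\Cat$-enriched sense; those we
need are finite, and are described in \cite{Kelly}. Juxtaposition denotes
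composition of 1-cells and whiskering, and a dot denotes vertical composition.
We write $\two$ for the arrow category and $\I$ for the category consisting of
two uniquely isomorphic objects.

A \emph{model $\Cat$-category} is a 2-category $\A$ with finite limits and
colimits, together with a Quillen model structure on its underlying category,
subject to the following \emph{enrichment axiom}. For each cofibration
$i:A\to B$ and fibration $q:Y\to Z$, the functor
$$[i,q]:\A(B,Y)\longrightarrow \A(A,Y)\times_{\A(A,Z)}\A(B,Z)$$
is an isofibration, and it is an equivalence if $i$ or $q$ is a weak
equivalence. Here an isofibration is a functor with the right lifting property
with respect to $1\to\I$.

\pgph\label{pgph:closure}
Let $\K$ have finite limits. A morphism $q$ of $\K$ is \emph{fully faithful},
or an \emph{isofibration}, if every functor $\K(E,q)$ is so. If $q$ is fully
faithful and $qs\cong 1$, then $qsq\cong q$ gives $sq\cong1$. It follows that
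$q$ is an equivalence if and only if every $\K(E,q)$ is one. Thus, just as in
$\Cat$, equivalences satisfy 2-out-of-3 and are closed under retracts, while
isofibrations are closed under composition, pullback and retracts, and include
all morphisms to the terminal object.

\begin{lemma}\label{lemma:trivial}
A morphism $q$ of $\K$ is both an equivalence and an isofibration if and only if
it is fully faithful and has a section.
\end{lemma}

\begin{proof}
An equivalence $q$ is fully faithful and admits an isomorphism $qs\cong1$. If
$q$ is an isofibration, lifting this isomorphism gives a section. Conversely, if
$q$ is fully faithful with a section, then each $\K(E,q)$ is fully faithful and
surjective on objects, hence an equivalence and an isofibration.
\end{proof}

\pgph\label{pgph:path}
The \emph{pseudolimit} of $f:A\to B$ is the universal object $L$ with morphisms
$u:L\to A$ and $v:L\to B$ and an invertible 2-cell $\lambda:fu\to v$. A morphism
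$E\to L$ is thus a triple $(a,b,\phi)$ with $a:E\to A$, $b:E\to B$ and
$\phi:fa\cong b$. A 2-cell between two triples is a compatible pair of 2-cells,
of which the first is arbitrary and determines the second. So $u$ is fully
faithful, and its section $r=(1,f,\mathrm{id})$ is an equivalence. Also $v$ is
an isofibration, since $\beta:b\cong b'$ lifts to
$(\mathrm{id},\beta):(a,b,\phi)\cong(a,b',\beta\cdot\phi)$. Hence $f=vr$ is a
functorial factorization into an equivalence followed by an isofibration.

\begin{lemma}\label{lemma:cotensor}
Let $j:M\to N$ be a functor between finite categories which is injective on
objects, and let $q:Y\to Z$ be an isofibration in $\K$. Then the induced
morphism
$$\langle j,q\rangle:Y^N\longrightarrow Y^M\times_{Z^M}Z^N,$$
in which the exponents denote cotensors, is an isofibration. It is an
equivalence if $j$ or $q$ is one.
\end{lemma}

\begin{proof}
Applying $\K(E,-)$ reduces this to the well-known case $\K=\Cat$, which we
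recall. There a natural isomorphism can be lifted through $q$ one component at a
time, using the prescribed lifts at the objects of $M$; so
$\langle j,q\rangle$ is an isofibration. In particular $Z^j$ and $q^M$ are
isofibrations. Write $P$ for the pullback. If $j$ is an equivalence, then $Z^j$
is a surjective equivalence, hence so is its pullback $P\to Y^M$; since $Y^j$ is
an equivalence, 2-out-of-3 applies. If $q$ is an equivalence, argue likewise
with $q^M$, its pullback $P\to Z^N$, and $q^N$.
\end{proof}

\section{The factorization of a strict morphism with a section}
\label{sect:factorization}

\pgph
In this section and the next, $\K$ and $(T,\mu,\eta)$ are as in
Theorem~\ref{thm:main}. The forgetful 2-functor $\talgs\to\K$ creates limits and
has a left 2-adjoint $F$. We suppress it from the notation: morphisms are in
$\K$ unless called strict, and 2-cells, sections and full faithfulness refer to
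$\K$. The actions of algebras $B,C,X,Y$ are written $b,c,x,y$. This section
consists of the proof of:

\begin{proposition}\label{prop:key}
Let $g:X\to B$ be a strict morphism with a section $s$. Then $g=pk$ for strict
morphisms $k:X\to C$ and $p:C\to B$ such that
\begin{enumerate}
\item[(i)] $k$ has the left lifting property in $\talgs$ with respect to all
fully faithful strict morphisms;
\item[(ii)] $p$ is fully faithful and has a section.
\end{enumerate}
\end{proposition}

\pgph\label{pgph:cocone}
Put $e=sg$. Then $ge=g$, and since $ex=sb\,Tg$ we have $ex\,Te=ex$. By a
\emph{cocone} we shall mean a strict morphism $h:X\to Y$ together with an
invertible 2-cell $\phi:he\to h$ such that
\begin{equation}\label{eq:cocone}
\phi x=\Bigl(\,hex=hex\,Te\xrightarrow{\ \phi x\,Te\ }hx\,Te=y\,T(he)
\xrightarrow{\ y\,T\phi\ }y\,Th=hx\,\Bigr).
\end{equation}
Whiskering with $\eta_X$ gives $\phi=\phi\cdot\phi e$, so $\phi e$ is an
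identity. If $n:Y\to Z$ is strict, then $n$ carries the two sides of
\eqref{eq:cocone} to the corresponding expressions for $(nh,n\phi)$.

There is a universal cocone $(k:X\to C,\ \theta)$: every cocone is
$(dk,d\theta)$ for a unique strict $d$. Indeed, by the 2-adjunction, the
co-isoinserter in $\talgs$ of the transposes $FX\rightrightarrows X$ of $e$ and
$1_X$ is the universal strict $h:X\to Y$ with an invertible $\phi:he\to h$. The
two sides of \eqref{eq:cocone} transpose to a parallel pair of algebra 2-cells
between strict morphisms $FTX\to Y$, and $C$ is their coequifier.

The cocone $(g,\mathrm{id})$ induces a strict $p:C\to B$ with $pk=g$ and
$p\theta=\mathrm{id}$.

\pgph
To prove (i), consider a commutative square of strict morphisms
$$\xymatrix{
X \ar[r]^{h} \ar[d]_{k} & Y \ar[d]^{q} \\
C \ar[r]_{n} \ar@{-->}[ur]^{d} & Z}$$
with $q$ fully faithful. There is a unique invertible $\phi:he\to h$ with
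$q\phi=n\theta$. It satisfies \eqref{eq:cocone}, because $n\theta$ does and $q$
is faithful. So there is a strict $d$ with $dk=h$ and $d\theta=\phi$. Both $qd$
and $n$ induce the cocone $(nk,n\theta)$, whence $qd=n$.

\pgph\label{pgph:L}
We turn to (ii). The morphism $t=ks:B\to C$ is a section of $p$, and it will
suffice to prove $tp\cong1$. Form the pseudolimit $L$ of $t$ in $\K$, with
$u:L\to B$, $v:L\to C$ and $\lambda:tu\cong v$. Since $tg=ke$, there is a
morphism
$$h=(g,k,\theta):X\to L.$$
We shall make $L$ into an algebra for which $u$, $v$ and $h$ are strict, in
order to apply (i) to $u$.

The invertible 2-cell $\tau=\theta x\,Ts$ goes from $kex\,Ts=tb$ to
$kx\,Ts=c\,Tt$. We may therefore define
$$l=\bigl(b\,Tu,\ c\,Tv,\ (c\,T\lambda)\cdot(\tau\,Tu)\bigr):TL\to L,$$
and \eqref{eq:cocone} says precisely that $h$ commutes with the actions:
$$l\,Th=\bigl(b\,Tg,\ c\,Tk,\ (c\,T\theta)\cdot(\theta x\,Te)\bigr)
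=(gx,kx,\theta x)=hx.$$

The algebra laws $l\eta_L=1$ and $l\,Tl=l\mu_L$ are now inherited. Each asserts
the equality of two morphisms $m,m':T^nL\to L$, where $n$ is $0$ or $2$. As $u$
and $v$ commute with the actions, the laws for $B$ and $C$ give $um=um'$ and
$vm=vm'$, so $\lambda m$ and $\lambda m'$ are parallel 2-cells. As $h$ commutes
with the actions, the laws for $X$ give $m\,T^nh=m'\,T^nh$, so these 2-cells
agree after whiskering with $T^nh$. Now $uhsu=u$ and $u$ is fully faithful, so
$hsu\cong1$. Thus $T^nh$ has a section up to isomorphism, and whiskering with it
is faithful. Hence $\lambda m=\lambda m'$, and so $m=m'$.

\pgph\label{pgph:finish}
Since $uh=pk$, part (i) provides a strict $d:C\to L$ with $dk=h$ and $ud=p$.
Then $\lambda d:tp\cong vd$, and we claim that the strict morphism $vd$ is the
identity. Certainly $vdk=k$. The interchange law for $\lambda$ and
$d\theta:he\to h$ reads
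$$(vd\theta)\cdot(\theta e)=\theta\cdot(tp\theta).$$
As $\theta e$ and $p\theta$ are identities, this says $vd\theta=\theta$. So
$vd=1$ by the universal property of $C$, and the proposition is proved.\qed

\section{The model structure on a 2-category of algebras}
\label{sect:model}

\pgph
We now prove Theorem~\ref{thm:main}. Take the weak equivalences and fibrations
as stated there. By Lemma~\ref{lemma:trivial}, the trivial fibrations are the
strict morphisms which are fully faithful and have a section. Define the
cofibrations by the left lifting property with respect to these, and call a
cofibration trivial if it is a weak equivalence. One lifting axiom then holds by
definition, and cofibrations are closed under composition and retracts. The
other retract axioms, 2-out-of-3, and the fibrancy of all objects follow from
\ref{pgph:closure}. It remains to treat the two factorizations, the second
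lifting axiom, and the enrichment.

\pgph\label{pgph:cof}
Given a strict $f:A\to B$, let $X=A+FB$, and let $g:X\to B$ be induced by $f$
and the counit. The unit $B\to FB$ followed by the injection is a section $s$ of
$g$, so Proposition~\ref{prop:key} factorizes $f$ as
$$A\longrightarrow A+FB\xrightarrow{\ k\ }C\xrightarrow{\ p\ }B,$$
with $k$ a cofibration and $p$ a trivial fibration. The first morphism is also a
cofibration: to lift it against $q:Y\to Z$ is to lift a morphism $B\to Z$ of
$\K$ through $q$, and a section of $q$ does this.

The factorization is functorial. A commutative square from $f$ to $f'$ induces
a strict $m:X\to X'$ compatible with $g,g'$ and with $s,s'$, so that $me=e'm$.
Then $(k'm,\theta'm)$ is a cocone, and induces $C\to C'$. Compatibility with
$p,p'$, with composition and with identities follows from the uniqueness in
\ref{pgph:cocone}.

\pgph
Since pseudolimits in $\talgs$ are formed as in $\K$, \ref{pgph:path}
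factorizes any strict $f$ functorially as a weak equivalence $r$ followed by a
fibration $v$. Write $r=pi$ as in \ref{pgph:cof}, with $i$ a cofibration and $p$
a trivial fibration. Then $i$ is trivial by 2-out-of-3, and $f=(vp)i$ is the
second factorization.

\pgph\label{pgph:lifting}
Next we lift a trivial cofibration $i:A\to B$ against a fibration $q$. After
pulling $q$ back to $B$, we may suppose that $i=qh$, and that we seek a strict
section of $q$ whose composite with $i$ is $h$. Write $h=vr$ with $r$ a weak
equivalence and $v$ a fibration. The fibration $qv$ is trivial by 2-out-of-3,
since $qvr=i$. So there is a strict $d$ with $di=r$ and $qvd=1$, and $vd$ is the
required section.

\pgph\label{pgph:enrichment}
Finally, let $i$ be a cofibration, $q$ a fibration, and $j$ a functor as in
Lemma~\ref{lemma:cotensor}. By the universal property of cotensors, $j$ has the
left lifting property with respect to $[i,q]$ in $\Cat$ if and only if $i$ has
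it with respect to $\langle j,q\rangle$ in $\talgs$. By that lemma and the two
lifting axioms, this is so whenever $j$ is an equivalence or one of $i,q$ is
trivial. Taking $j$ to be $1\to\I$ shows that $[i,q]$ is an isofibration. If $i$
or $q$ is trivial, take for $j$ in turn $0\to1$, the inclusion $1+1\to\two$, and
the functor to $\two$ identifying a parallel pair of arrows. These show that
$[i,q]$ is surjective on objects, full, and faithful. Theorem~\ref{thm:main} is
proved.\qed

\begin{corollary}[{\cite[Theorem~3.3]{Lack}}]
A 2-category with finite limits and colimits is a model $\Cat$-category whose
weak equivalences and fibrations are its equivalences and isofibrations. It has
functorial factorizations, and all its objects are both fibrant and cofibrant.
\end{corollary}

\begin{proof}
Take $T$ to be the identity. Every object is cofibrant because every trivial
fibration has a section.
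\end{proof}

\begin{corollary}[{\cite[Theorem~4.5]{Lack}}]\label{cor:rank}
The conclusions of Theorem~\ref{thm:main} hold for every 2-monad with rank on a
locally presentable 2-category, and more generally on a complete and cocomplete
one.
\end{corollary}

\begin{proof}
If $\K$ is complete and cocomplete, and $T$ preserves $\alpha$-filtered colimits
for some regular cardinal $\alpha$, then the 2-category $\talgs$ is cocomplete
\cite[Theorem~3.8]{BKP}.
\end{proof}

Thus the rank serves only to guarantee that colimits of algebras exist, a fact
which the proof in \cite{Lack} also takes as given.

\section{Cofibrant generation}
\label{sect:generation}

\pgph
Nothing above depends on this section. Let $\K$ be locally presentable and $T$
have a rank. Suppose that the trivial model structure on $\K$ has sets $G$ and
$H$ of generating cofibrations and generating trivial cofibrations, as it does
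when $\K=\Cat$. By adjointness, the trivial fibrations and the fibrations of
$\talgs$ are the morphisms with the right lifting property with respect to $FG$
and $FH$ respectively. All objects of $\talgs$ are small, since the algebras for
an accessible monad on a locally presentable category form a locally presentable
category \cite[2.78]{AR}. So $\talgs$ is cofibrantly generated.

The hypothesis on $\K$ is just the case $T=1$ of the conclusion. Lack observed
that it fails for the locally finitely presentable 2-category $\Cat^{\two}$; we
include a direct verification.

\begin{proposition}
No set of cofibrations generates those of the trivial model structure on
$\Cat^{\two}$.
\end{proposition}

\begin{proof}
Let $G$ be a set of cofibrations. Choose a set $S$ of larger cardinality than
the object set of $B_0$, for each codomain $B=(B_0\to B_1)$ of a member of $G$.
Regarding sets as chaotic categories, put
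$$Y=\bigl(\{(V,a): a\in V\subsetneq S\}\to\{V: V\subsetneq S\}\bigr),
\qquad Z=(S\to1),$$
and let $q:Y\to Z$ send $(V,a)$ to $a$. A section of $q$ would select a proper
subset containing every element of $S$, so $q$ is not a trivial fibration. We
show that it nevertheless has the right lifting property with respect to each
$i:A\to B$ in $G$.

Suppose $qh=ni$. The image of $n_0:B_0\to S$ is a proper subset, so $n=qn'$ for
some $n':B\to Y$. For $W\in\Cat^{\two}$, let $W\to\overline W$ be the reflection
which replaces both categories by the chaotic ones on the same objects. The
morphism $\overline{A+B}\to\overline B$ induced by $(i,1)$ is fully faithful and
has a section. As $i$ is a cofibration, $B\to\overline B$ lifts through it to
some $r:B\to\overline{A+B}$ with $ri$ the first injection. Composing $r$ with
the morphism $\overline{A+B}\to Y$ induced by $(h,n')$ gives a morphism $d$ with
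$di=h$ and $qd=n$.
\end{proof}

\end{document}
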